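# The String Susceptibility of BRST-invariant Models of Two Dimensional Quantum Gravity beyond $d=1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martellini, Spreafico and Yoshida derived a family of BRST-invariant models of two dimensional gravity, labelled by a function $G$ of the metric. For $G=R-R_0$ they estimated the string susceptibility $\Gamma$ in a Gaussian approximation containing an undetermined constant. We define the models $G=f(R)$ on random quadrangulations of the sphere and find their large area behaviour without approximation, keeping the coupling of the ghosts to curvature. For every $d>2$ and sufficiently strong suppression of curvature, we prove that $\Gamma=1/2$ and that the partition function oscillates in sign with the area. When the ghosts are omitted, which gives $R^2$ gravity, we prove $\Gamma=1/2$ for every $d>0$ in the same regime. There the curvature term produces branched polymers even below $d=1$.

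## 1. Introduction

The classical action of an anomalous gauge theory does not determine its quantization. Faddeev and Shatashvili [1] restore the symmetry by means of a group valued field. Martellini, Spreafico and Yoshida (MSY) [2] observed that this field permits further BRST-invariant terms, depending on a "pseudo gauge function" $G$. For two dimensional gravity with $d$ scalar fields, their construction leads to

$$S=\int\!\sqrt g\,\Big[\tfrac12(\nabla X)^2+\frac{G^2}{2\lambda}+\bar\psi\,\frac{\delta G}{\delta\phi}\,\psi\Big],\qquad g=e^{\phi}\hat g .\tag{1}$$

Here $\phi$ is their Weyl invariant conformal factor, and $X$ has not yet been integrated out.

The string susceptibility is defined by the fixed area partition function, $Z(A)\sim e^{{\rm const}\cdot A}A^{\Gamma-3}$. Without the last two terms of (1), $\Gamma$ is given by the KPZ formula [3], which is complex for $1<d<25$. Two methods have been used to ask what happens beyond $d=1$.

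1) *Continuum method*

For $G=R-R_0$, MSY replace the interacting ghosts by a free boson mixed with $\phi$. They obtain a formula for $\Gamma$ which can be real for $d>1$, depending on an uncalculated mixing constant $B$. They describe this analysis as heuristic and leave its bearing on the $d=1$ barrier open. Without the ghosts, (1) is the $R^2$ model of Kawai and Nakayama [4], who argued on physical grounds that it has the KPZ exponent at large area.

2) *Lattice method*

Large $d$ arguments, simulations and renormalization group arguments [5] indicate that for $d>1$ random surfaces become branched polymers, with $\Gamma=1/2$. Tree-like behaviour has been derived for hypercubic surfaces under scaling hypotheses [6], and for a simplified bottleneck model of pure $R^2$ gravity [7]. It is proved for maps with an explicit weight per block [8], for a model of supercritical Liouville gravity conditioned to be finite [9], and for Fortuin–Kasteleyn maps with $q>4$ [10].

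We know of no such proof for maps weighted by the determinant of $d$ free scalars, whose scaling limit is open for general $d$ [11]. The closest exact result is due to Kazakov, Staudacher and Wynter (KSW) [12]. They solved lattice $R^2$ gravity at $d=0$ and found $\Gamma=-1/2$ at every finite coupling.

In what follows we add the matter and ghost fields of (1) to the KSW surfaces. The result is stated in §2, the estimates are derived in §3, and the proof is completed in §4.

## 2. Lattice form of the models

*a) Partition function*

A *surface* $Q$ is a quadrangulation of the oriented sphere with all vertex degrees even. Multiple edges are allowed, and the vertices are properly coloured black and white. The black diagonals of the squares form a connected planar graph $M$, on whose vertices we put $X,\psi,\bar\psi$. All vertices and faces of $M$ have even degree. Hence $M$ is bipartite, and the number of squares is even. We write it as $2n$.

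A vertex of $Q$ of degree $2q$ carries curvature $\int\!\sqrt g R=2\pi(2-q)$. It is *flat* if $q=2$ and *curved* otherwise. Let $J_+$ be the number of vertices with $q=1$, and let $J$ be the sum of $q-2$ over vertices with $q\ge3$. Euler's formula gives $J_+=J+4$.

Let $L$ be the Laplacian of $M$, and $\tau$ its number of spanning trees. We integrate $X$ with measure $d^dX/(2\pi)^{d/2}$, holding one vertex fixed. By the matrix-tree theorem the result is $\tau^{-d/2}$.

For $G=f(R)$ one has $\delta G/\delta\phi=f'(R)(-\nabla^2-R)$. We share the curvature of each vertex equally among its corners, so that a square $e$ receives
$$r_e=\sum_{\text{corners of }e}\pi\,\frac{2-q}{q}.$$
Evaluating the ghosts at the centres of the squares, we represent $-\nabla^2-\xi R$ by the symmetric matrix $K$ with

$$y^TKy=\sum_{e=(v,w)}\Big[(y_v-y_w)^2-\xi\,r_e\Big(\frac{y_v+y_w}{2}\Big)^2\Big].\tag{2}$$

The MSY value is $\xi=1$, and we allow any $\xi>0$. The remaining local factors give a weight $u_q$ to each vertex. Thus

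$$Z_n=\sum_{Q:\ 2n\text{ squares}}\frac{u(Q)\,\tau^{-d/2}\,(\det K)^{\nu}}{|{\rm Aut}\,Q|},\qquad u(Q)=\prod_{\rm vertices}u_q .\tag{3}$$

Here $\nu=1$ is the MSY model and $\nu=0$ is the Kawai–Nakayama model. We assume

$$u_1=u_2=1,\qquad u_3=t,\qquad 0\le u_q\le t^{\,q-2}\quad(q\ge4).\tag{4}$$

The KSW weights are $u_q=t^{q-2}$.

To see that (4) covers (1), give the squares side $\ell$. A vertex then has area $q\ell^2/2$, scalar curvature $R_q=4\pi(2-q)/(q\ell^2)$, and weight
$$f'(R_q)^\nu e^{-E(q)/\lambda},\qquad E(q)=\tfrac14 q\ell^2f(R_q)^2 .$$
Multiplying the weights by $c_1c_2^{\,q}$ multiplies $Z_n$ by $c_1^{2n+2}c_2^{4n}$, so we may normalize $u_1=u_2=1$.

Suppose that $f$ is smooth, $f'>0$ and $f^2$ is strictly convex. Then $E$ is strictly convex and $\log f'(R_q)$ is bounded in $q$. Therefore (4) holds for small $\lambda$, and $t\to0$ as $\lambda\to0$. For $G=R-R_0$, (4) holds for all $\lambda$ and $\ell$, with
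$$t=\exp\big(-16\pi^2/3\lambda\ell^2\big).$$
In this case $t$ is small, at any given $\lambda$, on every sufficiently fine lattice.

**Theorem.** *Let $\nu\in\{0,1\}$, $d>2\nu$ and $\xi>0$. There is $t_0>0$ such that, for all weights (4) with $0<t<t_0$,*

$$Z_n=\mu^n\,n^{-5/2}\,\big[C+O(1/n)\big]\qquad(\nu=0),\tag{5}$$

$$Z_n=\mu^n\,n^{-5/2}\,\big[C\cos(n\theta+\theta_0)+O(1/n)\big]\qquad(\nu=1).\tag{6}$$

*Here $\mu,C>0$ and $\theta_0$ depend on the couplings, and $\theta/\sqrt t$ lies between two positive constants.*

*b) Necks and pieces*

We shall cut surfaces along short loops, as in [6]. A *neck* is a pair of edges of $Q$ which join the same two flat vertices and are opposite at both. It is thus a straight closed line of length two.

Distinct necks are disjoint. If they shared a vertex they would cross there, and by the Jordan curve theorem they would cross at their other vertex too. Then $Q$ would consist of four parallel edges, whose faces are not squares.

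Cutting along all necks therefore divides $Q$ into a tree of *pieces*. Two boundaries can be glued in exactly one way respecting colour and orientation. By disjointness, gluing creates no necks other than the seams. The black vertex of a neck is a cut vertex of $M$, so $\tau$ is the product of its values on the pieces. The same is true of $u$.

For a piece $\Pi$ with $k$ boundaries, the Gauss–Bonnet formula reads

$$J=J_++2k-4,\qquad\text{so that}\qquad k\le J/2+2 .\tag{7}$$

There are exactly two pieces with $k\ge1$ and $J=0$. To see this, note that each of the two vertices of a boundary has one inward edge. These two edges are distinct, since no face is a digon. They separate two squares, whose far sides $g_1,g_2$ join the same pair of vertices.

- If $g_1=g_2$, both of these vertices have degree two. We call this piece the *cap*.
- If $g_1\ne g_2$, both are flat, because $J=0$. Then $g_1,g_2$ form a neck. We call this piece the *ring*.

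In both cases $n=1$ and $M$ is a double edge, so $\tau=2$.

There is also a piece with $k=3$ and $J=2$, of weight $u=t^2$. It is obtained by joining two vertices by three edges and inserting a ring into each of the three digons.

Finally, any piece can be closed with $k$ caps. The resulting surface determines the piece. It has $2(n+k)$ squares, the same $J$, exactly $k$ necks and $2^k\tau$ spanning trees.

## 3. Suppression of large pieces

A tube made of $n$ rings has $\tau=2^n$. We show that a large, almost flat piece has exponentially more spanning trees, and that there are too few such pieces to compensate for their smaller weight. Constants in this section do not depend on the weights (4).

*a) Number of surfaces*

For each $\varepsilon>0$ there is $C_\varepsilon$ such that

$$\#\{Q\text{ with given }n,J\}\le C_\varepsilon^{\,J+1}e^{\varepsilon n}.\tag{8}$$

We use a sequential version of the motorcycle graph of [13]. The degrees of the curved vertices add up to at most $2(J+4)+6J=8(J+1)$. Take the edges leaving these vertices one at a time. If the edge is not yet drawn, draw a straight ray along it until the ray meets a curved vertex or a vertex already visited. Each ray adds one segment and divides at most one segment. The final graph therefore has $s\le16(J+1)$ segments.

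The faces of this graph are flat, and their angles are $\pi/2$ or $\pi$. Each face has a right angle. Otherwise its boundary would contain a straight closed line, and following one of its rays backwards would lead to a curved vertex, where all angles are $\pi/2$. By Gauss–Bonnet each face is then a disc with four right angles, that is, a rectangle.

It follows that $Q$ is determined by a connected planar map with $s$ edges, the angles at its $2s$ corners, the lengths of its edges, and the colouring. There are at most $12^s$ such maps [14]. The lengths add up to at most $4n$. The number of surfaces is thus at most
$$2\sum_{s\le16(J+1)}48^s\binom{4n}{s}.$$
The inequality $\binom Ns\le\delta^{-s}e^{\delta N}$, valid for every $\delta>0$, gives (8).

*b) A determinant inequality*

Consider a connected graph with $V$ vertices. For a diagonal matrix $U\ge0$ and $0<\varepsilon\le1$,

$$\det(L+U)\le\tau\,\exp\big(\varepsilon V+\varepsilon^{-1}{\rm tr}\,U\big).\tag{9}$$

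Indeed, the matrix-tree theorem gives
$$\det(L+U)=\sum_{I\neq\emptyset}N_I\prod_{v\in I}U_v ,$$
where $N_I$ counts spanning forests with exactly one vertex of $I$ in each tree. Every such forest is obtained by removing $|I|-1$ edges from a spanning tree. Hence
$$N_I\le\tau\binom{V-1}{|I|-1}\le\tau\, e^{\varepsilon V}\varepsilon^{-|I|}.$$
Summing over $I$ proves (9).

*c) The matter determinant*

The main estimate is that every surface with $k$ necks satisfies

$$\log\tau\ \ge\ n\log2+\frac n{32}-C(J+k+1).\tag{10}$$

We express the determinant through return probabilities, following Lyons [15]. Let $D$ be the degree matrix of $M$. Let $P_j(v)$ be the probability that simple random walk started at $v$ is at $v$ after $j$ steps. For $0<\eta<1$, expanding the logarithm gives

$$\log\det(L+\eta D)=\sum_v\Big[\log\big((1+\eta)\deg v\big)-\sum_{j\ge1}\frac{P_j(v)}{j(1+\eta)^j}\Big].\tag{11}$$

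Since $V\le3n$ and ${\rm tr}\,D=4n$, inequality (9) with $\varepsilon=\sqrt\eta$ gives

$$\log\tau\ge\log\det(L+\eta D)-7n\sqrt\eta .\tag{12}$$

Fix $\eta$ with $7\sqrt\eta\le1/64$. Then fix $j_0\ge2$ with $\sum_{j>j_0}(1+\eta)^{-j}\le1/64$.

Give the squares unit side. Call a black vertex *good* if it is not on a neck and has no curved vertex within distance $20j_0$. Any vertex is joined to its nearest curved vertex by a straight segment. Counting these segments shows that at most $k+8(J+1)(20j_0+1)^2$ black vertices are not good. Each of them contributes at least $\log\eta$ to (11), because $P_j\le1$.

Now let $v$ be good. The exponential map $\varphi$ at $v$ is a local isometry from the Euclidean disc of radius $20j_0$ into $Q$. Put
$$\Lambda=\{z\in\mathbb Z^2:\ |z|\le2j_0,\ \varphi(z)=v\}.$$
For $z\in\Lambda$ there is an orientation preserving lattice isometry $g$, with $g(0)=z$, such that $\varphi\circ g=\varphi$ near the origin. This identity extends to the disc of radius $18j_0$. If $g$ were a nontrivial rotation, its centre would lie in that disc, and $\varphi$ would not be locally injective there. So $g$ is the translation by $z$. This has two consequences.

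1. $\Lambda$ contains neither $(\pm2,0)$ nor $(0,\pm2)$, since $v$ is not on a neck.
2. $\Lambda$ lies on a line. Two independent translations would give a local isometry from a flat torus into $Q$. Its image would be open and closed, and hence all of $Q$. But the image contains no curved vertex, whereas $J_+\ge4$.

Up to time $j_0$, the walk on $M$ is the image of the walk with steps $(\pm1,\pm1)$. The two coordinates of the latter are independent one dimensional walks. On $\Lambda$ one coordinate determines the other. Conditioning on the former, we find for even $j\le j_0$
$$P_j(v)\le\gamma_j,\qquad\gamma_j=2^{-j}\binom j{j/2},$$
because $\gamma_j$ is the largest point probability of a one dimensional walk of $j$ steps. For odd $j$ we have $P_j=0$, as $M$ is bipartite.

At $j=2$ the bound improves. The origin has probability $1/4$. Each of the points $(\pm2,\pm2)$ has probability $1/16$, and at most two of them lie in $\Lambda$. Therefore
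$$P_2(v)\le\tfrac38=\gamma_2-\tfrac18 .$$

The sum of $\gamma_j/j$ over even $j\ge2$ is $\log2$. A good vertex thus contributes to (11) at least
$$\log4-\Big(\log2-\frac1{16}\Big)-\frac1{64}=\log2+\frac3{64}.$$
The values of $q$ at the black vertices add up to $2n$, so $V\ge n-J/2$. Inserting these bounds into (12) proves (10).

*d) The sum over pieces*

Let $I$ be a set of black boundary vertices of a piece. Write $K_I$ for the determinant of the matrix (2) of that piece, with the rows and columns in $I$ deleted.

The form (2) is a sum of squares with signed coefficients. By the Cauchy–Binet formula, $|K_I|$ is at most the corresponding minor with all coefficients replaced by their absolute values. That positive form is bounded by $L+U$, where
$$U_v=\frac\xi2\sum_{e\ni v}|r_e|,\qquad {\rm tr}\,U\le2\pi\xi(2J+4).$$
Let $1_\partial$ be the diagonal indicator of the black boundary vertices. Then $\det(L+U+1_\partial)$ is the sum over $I$ of the nonnegative minors of $L+U$. Hence (9) and (7) give

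$$|K_I|\le\det(L+U+1_\partial)\le\tau\,e^{3\varepsilon n}\,C_\varepsilon^{\,J+1}.\tag{13}$$

Define the multiplicative weight
$$W=2^{(d/2-\nu)n}\,u\,\tau^{-d/2}.$$
Apply (8) and (10) to the capped piece, use (7) to bound $k$, and recall that $u\le t^J$. Since $d/2-\nu>0$, we can take $\varepsilon$ small compared with $(d/2-\nu)/32$. For some $c>0$ we obtain

$$\sum_{\Pi\text{ with given }n,J}W(\Pi)\,\max_I|K_I|^{\nu}\ \le\ C^{J+1}\,t^J\,e^{-cn}.\tag{14}$$

Marking a fixed number of boundaries or edges only changes $c$ and $C$. This is the only step which uses $d>2\nu$.

## 4. Physical consequences

*a) String susceptibility*

A *disc* is the part of a surface lying on one side of a neck. Denote its black boundary vertex by $0$. It consists of the piece adjacent to the boundary, with a disc attached to each of the other $k-1$ boundaries of that piece.

For $\nu=0$, the sum $F=\sum_{\rm discs}Wx^n$ therefore satisfies

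$$F=\Phi(x,F)\equiv\sum_\Pi Wx^nF^{k-1},\tag{15}$$

where $\Pi$ runs over pieces with a distinguished boundary. The ring contributes $xF$ and the cap contributes $x$.

For $\nu=1$ we need two series,
$$F=\sum_{\rm discs}Wx^nK_{\{0\}},\qquad\tilde F=\sum_{\rm discs}Wx^nK_\emptyset .$$
If two graphs with matrices $K',K''$ are joined at one vertex $v$, linearity in the row $v$ gives
$$\det K=K'_\emptyset K''_{\{v\}}+K'_{\{v\}}K''_\emptyset .$$
Using this at every undistinguished boundary, we get

$$\begin{aligned}\tilde F&=\sum_\Pi Wx^n\sum_{I\not\ni0}K_I\,F^{k-1-|I|}\tilde F^{|I|},\\ F&=\sum_\Pi Wx^n\sum_{I\not\ni0}K_{I\cup\{0\}}\,F^{k-1-|I|}\tilde F^{|I|}.\end{aligned}\tag{16}$$

The ring has $W=1/2$. Its minors are $0$, $2$ and $1$ when none, one or both of its vertices are deleted. It contributes $x\tilde F$ to the first equation and $xF+x\tilde F/2$ to the second.

The cap has $W=1/2$ and $r_e=2\pi$ on both squares. Thus

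$$K_\emptyset({\rm cap})=(2-\pi\xi)^2-(2+\pi\xi)^2=-8\pi\xi .\tag{17}$$

We now rescale:
$$h=t^{1/(1+\nu)},\qquad x=1-h\sigma,\qquad F=\alpha/t,\qquad\tilde F=\beta/h .$$
A term of (15) or (16) has order $t^{J-k+1}h^{|I|}$, with $I=\emptyset$ in (15). By §2b, every piece other than the ring has $J\ge k-1$. Equality holds only for $(k,J)=(1,0),(2,1),(3,2)$. Moving the ring terms to the left, we obtain

$$\sigma\alpha=\Psi+O(h)\qquad(\nu=0),\tag{18}$$

$$\sigma\beta=\Psi+O(h),\qquad\sigma\alpha=\tfrac12x\beta+O(h)\qquad(\nu=1),\tag{19}$$

where $\Psi=ax+m(x)\alpha+b(x)\alpha^2$ and

$$a=(-4\pi\xi)^\nu,\qquad m(x)=\frac1t\sum_{k=2,\,J=1}WK_\emptyset^\nu\,x^n,\qquad b(x)=\frac1{t^2}\sum_{k=3,\,J=2}WK_\emptyset^\nu\,x^n .$$

The remainders are controlled by (14). For $J\ge3$, (7) gives $J-k+1\ge\max(1,J/2-1)$. Hence, for any fixed $Y$ and small enough $t$, they are analytic and uniformly $O(h)$ in the region $|x|<e^{c/2}$, $|\alpha|,|\beta|<Y$. Cauchy's estimates give the same order for their derivatives on smaller regions.

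The numbers $m=m(1)$ and $b=b(1)$ are real and bounded. A piece with $k=3$, $J=2$ has $J_+=0$ by (7). All its $r_e$ are therefore nonpositive and some are negative, so its matrix $K$ is positive definite. The example in §2b then bounds $b$ below by a positive constant. Consequently

$$ab>0,\ \ m\ge0\quad(\nu=0),\qquad\qquad ab<0\quad(\nu=1).\tag{20}$$

The pair $(m,b)$ stays in a compact set with $b>0$, so all choices below can be made uniformly in the weights.

As $h\to0$ at fixed $\sigma$, both (18) and (19) reduce to

$$b\alpha^2+\big[m-(1+\nu)\sigma^{1+\nu}\big]\alpha+a=0 .\tag{21}$$

The discriminant has only simple zeros, which solve

$$(1+\nu)\,\sigma^{1+\nu}=m\pm2\sqrt{ab}.\tag{22}$$

For $\nu=0$ the rightmost zero is $\sigma_*=m+2\sqrt b>0$. For $\nu=1$ the right side of (22) is not real. The zeros are then $\pm\sigma_*$ and $\pm\bar\sigma_*$, with ${\rm Re}\,\sigma_*>0$ and ${\rm Im}\,\sigma_*>0$.

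Choose $\kappa>0$ so that the line ${\rm Re}\,\sigma=\kappa$ strictly separates the rightmost zero, or pair of zeros, from the others. We continue the exact solution through the disc
$$\mathcal D=\{|x|<1-h\kappa\},$$
on which ${\rm Re}\,\sigma>\kappa$.

First take $|\sigma|>S$, where $S$ is a large constant. After division by $\sigma$, equation (18) or (19) defines a contraction of $|\alpha|,|\beta|\le1$. Its fixed point is analytic in $x$ and vanishes at $x=0$. Equations (15) and (16) determine their power series solution uniquely, so this fixed point is the generating function.

Next take $|\sigma|<2S$. For $\nu=1$ we solve the second equation of (19), obtaining $\beta=2\sigma\alpha+O(h)$. In both cases one equation remains, namely (21) with an analytic error $O(h)$.

By Rouché's theorem this equation has exactly two roots in a large fixed disc of the $\alpha$ plane. Their sum and product are given by contour integrals. They are therefore analytic in $\sigma$ and within $O(h)$ of those of (21). So the squared difference of the roots has only simple zeros, within $O(h)$ of the points (22).

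The equations have real coefficients. Hence $\mathcal D$ contains exactly one real zero $x_*$ for $\nu=0$, and exactly one conjugate pair $x_*,\bar x_*$ for $\nu=1$, where

$$x_*=1-h\sigma_*+O(h^2).\tag{23}$$

On the connected overlap $\mathcal D\cap\{S<|\sigma|<2S\}$, the generating function is one of the two roots. It therefore continues analytically to $\mathcal D$, slit radially outwards from these zeros. Near $x_*$ it has the form
$$\alpha=\alpha_1(x)+\alpha_2(x)\sqrt{1-x/x_*},$$
with $\alpha_1,\alpha_2$ analytic, $\alpha_2(x_*)\ne0$ and $\alpha_1(x_*)^2=a/b+O(h)$.

It remains to pass to closed surfaces. A marked oriented edge of $M$ removes all automorphisms and lies in exactly one piece. Thus

$$\mathcal Z(x)\equiv\sum_n nZ_n\big(2^{d/2-\nu}x\big)^n=\sum_\Pi\frac{n\,Wx^n}{|{\rm Aut}\,\Pi|}\sum_IK_I\,F^{k-|I|}\tilde F^{|I|}.\tag{24}$$

Here $\Pi$ runs over unmarked pieces, including those with $k=0$. For $\nu=0$ the last sum is replaced by $F^k$.

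The ring has two automorphisms. It contributes $xF^2/2$ for $\nu=0$ and $x(F\tilde F+\tilde F^2/4)$ for $\nu=1$. By (14), all other pieces together contribute $O(1/t)$. For bounded $\sigma$ we obtain

$$t^2\mathcal Z=\tfrac12\alpha^2+O(h)\quad(\nu=0),\qquad h^3\mathcal Z=2\sigma\alpha^2+O(h)\quad(\nu=1).\tag{25}$$

At the branch points, $\alpha$ and $\sigma$ are bounded away from zero. The derivative of (25) with respect to $\alpha$ is therefore nonzero there when $h$ is small. So $\mathcal Z$ is analytic in the slit disc, and its expansion at $x_*$ contains a term $c_*\sqrt{1-x/x_*}$ with $c_*\ne0$.

For such a function, the transfer theorem [16] says that each branch point contributes
$$-\frac{c_*}{2\sqrt\pi}\,x_*^{-n}\,n^{-3/2}\,\big[1+O(1/n)\big]$$
to the coefficient of $x^n$. Dividing by $n$ gives (5) and (6), with
$$\mu=2^{\nu-d/2}/|x_*|,\qquad\theta=\sqrt t\;{\rm Im}\,\sigma_*+O(t).$$
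This proves the theorem. Equations (21) and (25) also give the scaling function for $t\to0$ at fixed $\sigma$.

*b) Size of the pieces*

For $\nu=0$ the weights (3) are nonnegative and define a probability distribution on surfaces with $2n$ squares. From here on constants may depend on the weights.

Restrict the sum (24) to pieces with at least $2j$ squares. By (14) its value at $x_*$ is $O(e^{-cj})$. Its coefficient of $x^n$ is then $O(x_*^{-n}e^{-cj})$, since all coefficients are nonnegative. Comparing with (5), the probability that such a piece occurs is $O(n^{5/2}e^{-cj})$.

Thus, with probability tending to one, every piece has $O(\log n)$ squares. The surface is a tree of small pieces, with no macroscopic two dimensional part.

*c) Anomalous dimension*

Still for $\nu=0$, consider the integrated vertex operator
$$\mathcal O_p=\sum_v\deg(v)\,e^{ip\cdot X_v},\qquad p\ne0 .$$
Its dressed dimension is defined by $\langle\mathcal O_p\mathcal O_{-p}\rangle\asymp n^{2(1-\Delta)}$.

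The integral over $X$ gives a factor $e^{-p^2\rho(v,w)/2}$ for each pair of vertices, where $\rho$ is the effective resistance in $M$. The terms $v=w$ show that the correlation is at least $4n$.

For the upper bound, regard the two insertions as marked half-edges. Resistances add along the chain of pieces between them. The unnormalized generating function is therefore bounded, coefficient by coefficient, by

$$H_0+\frac{H_1^2}{1-T_p}.\tag{26}$$

Here $H_0$ sums pieces with two marked half-edges, and $H_1$ sums pieces with a marked half-edge and a marked boundary. The series $T_p$ sums pieces with two ordered marked boundaries, with the factor $e^{-p^2\rho/2}$ between them. All unmarked boundaries carry $F$.

Now $T_0=\partial\Phi/\partial F$. Differentiating (15) gives $F'(1-T_0)=\partial\Phi/\partial x>0$ for $0<x<x_*$. Hence $T_0\le1$ at $x_*$. Since $\rho>0$ between distinct boundaries, $T_p<1$ there.

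It follows that (26) is analytic in $(x,F)$ on a neighbourhood of $|x|\le x_*$, $|F|\le F(x_*)$. After substituting $F(x)$ it has at worst a square root singularity, so its coefficients are $O(x_*^{-n}n^{-3/2})$. By (5) the correlation is $O(n)$. We conclude that

$$\Delta=\tfrac12\qquad\text{for every }p\ne0 .\tag{27}$$

No relation of KPZ type gives this result, since such a relation determines the bare dimension, and hence $p^2$, from $\Delta$.

## 5. Conclusion

In the regularization (3), with $d>2$ and small $t$, the MSY model has $\Gamma=1/2$, where $\Gamma$ describes the envelope of (6). No undetermined constant enters, and the exponent is the same for all the functions $G=f(R)$ of §2a.

These models are inequivalent to the ordinary one, as MSY proposed. Their partition function takes both signs infinitely often, which no real shift of the cosmological constant can change. However, their exponent is that of branched polymers. The oscillation comes from the opposite signs of the ghost determinant on a cap and on a branch point.

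Without ghosts, $\Gamma=1/2$ for every $d>0$ at small $t$, while KSW find $\Gamma=-1/2$ at $d=0$. The condition $d>0$ therefore cannot be relaxed to $d\ge0$. For $0<d\le1$, the KPZ behaviour expected in [4] fails on this lattice.

The result has three limitations.

- It concerns the sphere and small $t$.
- It leaves the MSY model with $d\le2$ open.
- It takes (3) as the definition of the formal integral (1), and we have not proved independence of the lattice.

On the last point, the sign (17), and with it the oscillation, uses the discretization (2). Heuristically, the excess in (10) reflects the Casimir energy of a thin cylinder. This suggests that thin tubes dominate on other lattices too whenever $d>2\nu$.
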